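\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cu}{\operatorname{curl}}

\begin{document}

\title[Incompressible limit of MHD equations with large acoustic waves]
{Incompressible limit of the periodic compressible magnetohydrodynamic equations with large acoustic waves and vanishing dissipation}
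\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low Mach number limit of finite energy weak solutions to the isentropic magnetohydrodynamic equations on a flat torus of dimension two or three. The acoustic part of the initial data is an arbitrary $L^2$ field. We prove that the solenoidal velocity and the magnetic field converge strongly, with an explicit error bound, to the strong solution of the ideal, partially viscous or viscous incompressible equations on its whole interval of existence. It suffices that the shear viscosity and the magnetic diffusivity be large compared with $\e^{1/6}$, where $\e$ is the Mach number. All dissipation coefficients may tend to zero, so the acoustic waves may form shocks. If the acoustic damping stays positive, convergence holds for shear viscosity $\e^\alpha$ and magnetic diffusivity $\e^\beta$ whenever $\alpha+\min\{\alpha,\beta\}<8/3$.
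\end{abstract}

\maketitle

\section{Introduction}

A viscous, electrically conducting, isentropic gas is described by the compressible magnetohydrodynamic (MHD) equations
\begin{align*}
&\partial_t\tilde\rho+\dv(\tilde\rho\tilde\bu)=0,\\
&\partial_t(\tilde\rho\tilde\bu)+\dv(\tilde\rho\tilde\bu\otimes\tilde\bu)+\gamma^{-1}\nabla\tilde\rho^\gamma
=(\cu\tilde\bH)\times\tilde\bH+\tilde\mu\Delta\tilde\bu+(\tilde\mu+\tilde\lambda)\nabla\dv\tilde\bu,\\
&\partial_t\tilde\bH-\cu(\tilde\bu\times\tilde\bH)=\tilde\nu\Delta\tilde\bH,\qquad\dv\tilde\bH=0,
\end{align*}
for the density $\tilde\rho$, the velocity $\tilde\bu$ and the magnetic field $\tilde\bH$. We work on an arbitrary flat torus $\T^d$, $d=2$ or $3$, and assume $\gamma>d/2$, $\tilde\mu>0$, $2\tilde\mu+d\tilde\lambda>0$ and $\tilde\nu>0$.

When the Mach number is small, general (ill-prepared) initial data produce fast acoustic waves. Hu and Wang \cite{HW2}, following Lions and Masmoudi \cite{LM}, showed that weak solutions converge to weak solutions of the viscous incompressible MHD equations. In the whole space the waves disperse, and Jiang, Ju and Li \cite{JJL2} used this to reach the ideal incompressible equations. On a torus the waves persist and interact. In this case the same authors \cite{JJL} obtained the ideal limit for well-prepared data. For general data they proved convergence to the strong incompressible solution under the following restrictions:
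\begin{itemize}
\item the limiting magnetic diffusivity is positive, and the $H^2$ norm of the acoustic data is at most a fixed multiple of it;
\item the acoustic data lie in $H^{s-1}$ with $s>d/2+2$, and the magnetic field has mean zero;
\item the viscosity which damps the acoustic waves has a positive limit.
\end{itemize}
As noted in \cite{JJL2}, this left open the ideal limit on the torus for general data. For strong solutions of the viscous periodic problem, see Danchin \cite{D} in the Navier--Stokes case and Li and Mu \cite{LiMu} in the MHD case.

The proof in \cite{JJL} follows Masmoudi \cite{M}. It compares the acoustic waves with a regular solution of an averaged system, which consists of coupled Burgers equations. If all viscosities vanish, that system can form shocks while the incompressible flow is still smooth.

In this paper we remove all the restrictions above. First, we show that the acoustic waves pass asymptotically no energy to the solenoidal velocity and the magnetic field. This argument never identifies the acoustic profile, and it gives the ideal limit, with an error bound, on the whole lifespan of the incompressible solution. Second, we treat much smaller shear viscosity and magnetic diffusivity when the acoustic damping stays positive or the acoustic profile stays regular.

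To be precise, we set $(\tilde\rho,\tilde\bu,\tilde\bH)(x,t)=(\rho^\e,\e\bu^\e,\e\bH^\e)(x,\e t)$ and $(\tilde\mu,\tilde\lambda,\tilde\nu)=\e(\mu^\e,\lambda^\e,\nu^\e)$. The equations become
\begin{align}
&\partial_t\rho^\e+\dv(\rho^\e\bu^\e)=0,\label{c1}\\
&\partial_t(\rho^\e\bu^\e)+\dv(\rho^\e\bu^\e\otimes\bu^\e)+\frac{\nabla(\rho^\e)^\gamma}{\gamma\e^2}
=\bH^\e\cdot\nabla\bH^\e-\tfrac12\nabla|\bH^\e|^2\nonumber\\
&\hspace{58mm}+\mu^\e\Delta\bu^\e+(\mu^\e+\lambda^\e)\nabla\dv\bu^\e,\label{c2}\\
&\partial_t\bH^\e+(\dv\bu^\e)\bH^\e+\bu^\e\cdot\nabla\bH^\e-\bH^\e\cdot\nabla\bu^\e=\nu^\e\Delta\bH^\e,\quad\dv\bH^\e=0.\label{c3}
\end{align}
The acoustic damping coefficient is $\theta^\e=2\mu^\e+\lambda^\e$, and $\theta^\e\ge\mu^\e$. We assume throughout that
\[
(\mu^\e,\nu^\e,\theta^\e)\to(\mu_0,\nu_0,\theta_0)\in[0,\infty)^3\quad\text{as }\e\to0.
\]
Formally $\rho^\e\to1$, and the limit $(\bU,\bB)$ of $(\bu^\e,\bH^\e)$ solves
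\begin{equation}\label{inc}
\begin{split}
&\partial_t\bU+\bU\cdot\nabla\bU-\mu_0\Delta\bU+\nabla p=\bB\cdot\nabla\bB-\tfrac12\nabla|\bB|^2,\\
&\partial_t\bB+\bU\cdot\nabla\bB-\bB\cdot\nabla\bU=\nu_0\Delta\bB,\qquad\dv\bU=\dv\bB=0.
\end{split}
\end{equation}
The ideal equations correspond to $\mu_0=\nu_0=0$.

We use the following notation. The measure on $\T^d$ is normalized to have mass one, and integrals without a domain are over $\T^d$. We write $\|\cdot\|_r$ for the $L^r$ norm, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. We set $Q=\nabla\Delta^{-1}\dv$ and $P=I-Q$. Wave vectors $k$ range over the dual lattice, and $J_K$ is the Fourier projection onto $|k|\le K$. Constants $c,C>0$ do not depend on $\e$. They may depend on the torus, $\gamma$, $T$, upper bounds for the initial energy and the dissipation coefficients, and the solution of \eqref{inc} when one is involved.

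Section 2 contains the statements. The quantitative results are proved in Section 3, and the result for weaker dissipation in Section 4.

\section{Main results}

We begin with the two classes of solutions to be compared. The first is given by the usual $H^s$ energy method, which applies for all $\mu_0,\nu_0\ge0$.

\begin{prop}[see \cite{DL,ST}]\label{strong}
Let $s>d/2+2$, and let $\bU_0,\bB_0\in H^s$ be divergence free. Then \eqref{inc} has a unique solution with these data on a maximal interval $[0,T^*)$. For $T<T^*$ it satisfies, with $p$ of mean zero,
\[
(\bU,\bB,p)\in L^\infty(0,T;H^s),\qquad\partial_t(\bU,\bB,p)\in L^\infty(0,T;H^{s-2}).
\]
\end{prop}

For the compressible equations we introduce the signed density fluctuation and the acoustic part of the solution,
\begin{gather*}
\Pi^\e=\frac{\operatorname{sgn}(\rho^\e-1)}{\e}\sqrt{\frac{2\big((\rho^\e)^\gamma-1-\gamma(\rho^\e-1)\big)}{\gamma(\gamma-1)}},\qquad
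\bW^\e=\big(\Pi^\e,Q(\sqrt{\rho^\e}\bu^\e)\big).
\end{gather*}
The energy and the dissipation are
\begin{align*}
\mathcal E^\e&=\tfrac12\big(\|P(\sqrt{\rho^\e}\bu^\e)\|^2+\|\bH^\e\|^2+\|\bW^\e\|^2\big),\\
\mathcal D^\e&=\mu^\e\|\nabla P\bu^\e\|^2+\nu^\e\|\nabla\bH^\e\|^2+\theta^\e\|\nabla Q\bu^\e\|^2.
\end{align*}
We prescribe $(\rho^\e,\rho^\e\bu^\e,\bH^\e)|_{t=0}=(\rho_0^\e,\rho_0^\e\bu_0^\e,\bH_0^\e)$, where
\begin{equation}\label{data}
\rho_0^\e\ge0,\qquad\dv\bH_0^\e=0,\qquad\mathcal E^\e(0)\le C.
\end{equation}

\begin{prop}[\cite{HW1}; see {\cite[Proposition 2.2]{JJL}}]\label{weak}
For data satisfying \eqref{data}, the equations \eqref{c1}--\eqref{c3} have a global distributional solution with the following properties.
\begin{enumerate}
\item $\rho^\e\ge0$ and $\bu^\e,\bH^\e\in L^2(0,T;H^1)$ for every $T$. The functions $\rho^\e$, $\rho^\e\bu^\e$, $\bH^\e$ are weakly continuous in time and attain the data.
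\item For almost every $t>0$,
\begin{equation}\label{energy}
\mathcal E^\e(t)+\int_0^t\mathcal D^\e\le\mathcal E^\e(0).
\end{equation}
\item For every $b\in C^1$ which is constant for large arguments,
\begin{equation}\label{renorm}
\partial_tb(\rho^\e)+\dv(b(\rho^\e)\bu^\e)+\big(b'(\rho^\e)\rho^\e-b(\rho^\e)\big)\dv\bu^\e=0.
\end{equation}
\end{enumerate}
\end{prop}

In all our theorems, $(\rho^\e,\bu^\e,\bH^\e)$ is any family of solutions with these properties. General initial data are those for which
\begin{equation}\label{general}
P(\sqrt{\rho_0^\e}\bu_0^\e)\to\bU_0,\quad\bH_0^\e\to\bB_0,\quad\bW_0^\e\to\bW_0\quad\text{in }L^2,
\end{equation}
with no condition on $\bW_0$. We put
\[
\kappa^\e=\min\{\mu^\e,\nu^\e\},\qquad
\delta^\e=\frac{\e^{1/6}}{(\theta^\e)^{19/24}(\kappa^\e)^{5/24}},\qquad
N^\e=(\theta^\e\delta^\e)^{-2}.
\]
Since $\theta^\e\ge\kappa^\e$, we have $\delta^\e\le\e^{1/6}/\kappa^\e$. If $\delta^\e\to0$, then $N^\e\to\infty$.

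Our main result is the following.

\begin{thm}\label{MA}
Assume that $\delta^\e\to0$, which holds in particular if $\e^{-1/6}\min\{\mu^\e,\nu^\e\}\to\infty$. Let $(\bU,\bB)$ be as in Proposition \ref{strong}, and let $T<T^*$. Then, for small $\e$ and almost every $t\in[0,T]$,
\begin{align}
&\|P(\sqrt{\rho^\e}\bu^\e)-\bU\|^2(t)+\|\bH^\e-\bB\|^2(t)\nonumber\\
&\qquad+\int_0^t\big(\mu^\e\|\nabla(P\bu^\e-\bU)\|^2+\nu^\e\|\nabla(\bH^\e-\bB)\|^2\big)\nonumber\\
&\le C\Big(\|P(\sqrt{\rho_0^\e}\bu_0^\e)-\bU_0\|^2+\|\bH_0^\e-\bB_0\|^2+\|(1-J_{N^\e})\bW_0^\e\|^2\nonumber\\
&\qquad\quad+|\mu^\e-\mu_0|^2+|\nu^\e-\nu_0|^2+\delta^\e\Big).\label{rate}
\end{align}
If the data satisfy \eqref{general}, then:
\begin{enumerate}
\item $\rho^\e\to1$ in $L^\infty(0,T;L^\gamma)$;
\item $P(\sqrt{\rho^\e}\bu^\e)\to\bU$ and $\bH^\e\to\bB$ in $L^\infty(0,T;L^2)$;
\item $\sqrt{\rho^\e}\bu^\e\to\bU$ weakly-$*$ in $L^\infty(0,T;L^2)$;
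\item in $L^2(0,T;L^2)$, we have $\nabla P\bu^\e\to\nabla\bU$ if $\mu_0>0$, and $\nabla\bH^\e\to\nabla\bB$ if $\nu_0>0$.
\end{enumerate}
\end{thm}

The case $\mu_0=\nu_0=\theta_0=0$ is included. The mechanism behind Theorem \ref{MA} is that the solenoidal velocity and the magnetic field satisfy an energy inequality of their own. This requires no strong solution.

\begin{thm}\label{MB}
Assume that $\delta^\e\to0$, and let $T<\infty$. For small $\e$ and almost every $t\in[0,T]$,
\begin{align*}
&\|P(\sqrt{\rho^\e}\bu^\e)\|^2(t)+\|\bH^\e\|^2(t)+2\int_0^t\big(\mu^\e\|\nabla P\bu^\e\|^2+\nu^\e\|\nabla\bH^\e\|^2\big)\\
&\qquad\le\|P(\sqrt{\rho_0^\e}\bu_0^\e)\|^2+\|\bH_0^\e\|^2+\|(1-J_{N^\e})\bW_0^\e\|^2+C\delta^\e.
\end{align*}
\end{thm}

To prove these theorems we estimate the flux of acoustic energy through the frequency $N^\e$, in the spirit of \cite{CET}. A variant of the pressure estimate of Lions \cite{L} controls the high frequencies of the density. Nonresonant cubic terms are integrated by parts in time, as in the normal form method \cite{Sh}. Nearly resonant acoustic triples are nearly collinear, and we bound their contribution by counting lattice points. This is a quantitative form of the one-dimensional structure of exact resonances used in \cite{M,D}, and it needs no Diophantine condition. We conclude by the modulated energy method \cite{B,M,JJL}.

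\begin{rem}
Let $\mu_0,\nu_0>0$, and assume \eqref{general} with $\bU_0,\bB_0\in L^2$. By Theorem \ref{MB} and lower semicontinuity, the weak limits obtained in \cite{HW2} satisfy Leray's energy inequality with initial energy $\frac12\|(\bU_0,\bB_0)\|^2$. The acoustic energy does not appear in it.
\end{rem}

\begin{rem}
Let $\mu^\e=\nu^\e=\e^\alpha$ with $0<\alpha\le1/18$, and suppose that the three initial terms in \eqref{rate} are $O(\e^{2\alpha})$. Then the $L^2$ error is $O(\mu^\e)$. This order is optimal, as the shear flow $\rho^\e=1$, $\bH^\e=0$, $\bu^\e=e^{-\mu^\e|k|^2t}\sin(k\cdot x)\,\mathbf y$ with $\mathbf y\perp k$ shows.
\end{rem}

Our last theorem allows much weaker dissipation and also describes the oscillations. Let $\mathcal L(\tau)$ be the unitary group generated by $(\phi,\bz)\mapsto(-\dv\bz,-\nabla\phi)$.

\begin{thm}\label{MC}
Let $(\bU,\bB)$ be as in Proposition \ref{strong}, and let $T<T^*$. Assume \eqref{general} and
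\begin{equation}\label{range}
\frac{\e^{8/3}}{\mu^\e(\mu^\e+\nu^\e)}\to0.
\end{equation}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\theta_0>0$;
\item[(b)] $\theta_0=0$, and the averaged system \eqref{avg} below has a solution in $L^\infty(0,T;H^2)$.
\end{itemize}
Then conclusions {\rm(1)--(4)} of Theorem \ref{MA} hold. Moreover, $\bW^\e-\mathcal L(t/\e)\bV\to0$ in $L^\infty(0,T;L^2)$, where $\bV$ solves \eqref{avg}. The solution required in {\rm(b)} exists if $T\|\Delta\bW_0\|\le c_0$, where $c_0>0$ depends only on $\gamma$ and the torus.
\end{thm}

Here we use the filtering method of \cite{S,G}, in the form given in \cite{M}. Rough acoustic data are handled by a time-averaged $L^\infty$ bound for waves, which we deduce from the decoupling theorem of Bourgain and Demeter \cite{BD}.

\begin{rem}
For $\mu^\e=\e^\alpha$ and $\nu^\e=\e^\beta$, condition \eqref{range} reads $\alpha+\min\{\alpha,\beta\}<8/3$. In \cite{JJL} the range is $\alpha+\beta<2$ for well-prepared data, and $\alpha<1$, $\beta=0$, $\theta_0>0$ for general data.
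\end{rem}

\begin{rem}
We do not claim that the exponent $1/6$ is optimal. Within the range \eqref{range}, our results leave open the case in which $\theta_0=0$, $\delta^\e$ does not tend to zero, and the averaged system has no $H^2$ solution on $[0,T]$.
\end{rem}

\section{Proof of Theorems \ref{MA} and \ref{MB}}

From now on we omit the superscript $\e$ and take $\e$ small. Estimates at a fixed time hold almost everywhere. Steps 1 and 2 do not use the assumption $\delta\to0$ and will be needed again in Section 4. The strong solution enters only in Steps 2 and 7.

\medskip
\emph{Step 1: Consequences of the energy inequality.}

Put $\varphi=(\rho-1)/\e$ and $\mm=\rho\bu$. Define the quadratic map
\[
\Sigma(\phi,\bv,\bh)=\bv\otimes\bv-\bh\otimes\bh+\tfrac12\big((\gamma-1)\phi^2+|\bh|^2\big)I,
\]
and write $\Sigma(X,X')$ for the associated symmetric bilinear map. With $\mathbb S=\Sigma(\Pi,\sqrt\rho\bu,\bH)$, the equations \eqref{c1}--\eqref{c2} read
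\begin{equation}\label{wave}
\partial_t\varphi+\e^{-1}\dv\mm=0,\qquad
\partial_t\mm+\e^{-1}\nabla\varphi+\dv\mathbb S=\mu\Delta P\bu+\theta\Delta Q\bu,
\end{equation}
and $\|\mathbb S\|_1\le C$.

Where $|\rho-1|\le\frac12$, the quantity $\Pi^2$ is comparable to $\varphi^2$, and $|\Pi-\varphi|\le C\e\varphi^2$. Where $|\rho-1|>\frac14$, the quantity $\e^2\Pi^2$ is comparable to $1+\rho^\gamma$. Hence \eqref{energy} gives, with $\gamma_0=\min\{\gamma,2\}$,
\begin{gather}
\int_{\{|\rho-1|>1/4\}}(1+\rho^\gamma)\le C\e^2,\label{res}\\
\|\sqrt\rho-1\|+\|\rho-1\|_{\gamma_0}+\|\Pi-\varphi\|_1+\|\mm-\sqrt\rho\bu\|_1\le C\e.\label{basic}
\end{gather}
These bounds also hold at $t=0$. The set $\{\rho\ge\frac12\}$ has measure at least $\frac12$, and $\bu$ is bounded in $L^2$ on it. Poincar\'e's inequality therefore yields
\begin{equation}\label{H1}
\int_0^T\big(\mu\|\bu\|_{H^1}^2+\nu\|\bH\|_{H^1}^2\big)\le C.
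\end{equation}
Using \eqref{res} and H\"older's inequality, with $\bu\in L^6$ and $\bH\in L^2$ or $L^6$, we get
\begin{equation}\label{vac}
\int_0^T\!\!\int_{\{\rho<1/2\}}(1+|\bu|)(1+|\bH|)\le C\zeta,\qquad
\zeta=\min\Big\{\frac{\e^{2/3}}{\sqrt\mu},\frac{\e^{4/3}}{\sqrt{\mu\nu}}\Big\}.
\end{equation}
Finally, since $\gamma_0>d/2$, we can fix $p_1,p_2\in(1,\infty)$ such that $H^1\subset L^{p_1}$ and $1/\gamma_0+2/p_1+1/p_2=1$. Then
\begin{equation}\label{holder}
\int|\rho-1||f_1f_2f_3|\le C\e\|f_1\|_{p_1}\|f_2\|_{p_1}\|f_3\|_{p_2}.
\end{equation}

\medskip
\emph{Step 2: The modulated energy inequality.}

Let $\mathbb D$ be the symmetric part of $\nabla\bU$, and let $\mathbb A_{ij}=\partial_jB_i-\partial_iB_j$. Put $\bu_*=\bu-\bU$, $\bZ=\bH-\bB$ and
\[
\mathcal F=\tfrac12\big(\|\sqrt\rho\bu-\bU\|^2+\|\bZ\|^2+\|\Pi\|^2\big),\qquad
\mathcal D_*=\mu\|\nabla P\bu_*\|^2+\nu\|\nabla\bZ\|^2.
\]
Let $\bz(x,t)$ be any bounded gradient field with $\|\bz\|\le C$, and set $\bw=\sqrt\rho\bu-\bU-\bz$. We claim that
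\begin{align}
\mathcal F(t)+\int_0^t\big(\mathcal D_*+\theta\|\nabla Q\bu\|^2\big)
&\le\mathcal F(0)+\int_0^t\big(C\|(\bw,\bZ)\|^2+\mathcal O+C\e\|\bz\|_\infty\big)\nonumber\\
&\quad+C\big(\e+\zeta+|\mu-\mu_0|^2+|\nu-\nu_0|^2\big),\label{mod}
\end{align}
where
\begin{equation}\label{O}
\mathcal O=\int\big[\bz\cdot\mathbb A\bZ-\mathbb D\bz\cdot(\bz+2\bw)\big].
\end{equation}

Replacing $\sqrt\rho\bu-\bU$ by $\sqrt\rho\bu_*$ changes $\mathcal F$ by $O(\e)$. We test \eqref{c1}, \eqref{c2}, \eqref{c3} with $|\bU|^2/2$, $\bU$, $\bB$ respectively, and combine the results with \eqref{energy}. This gives
\begin{align*}
\mathcal F(t)+\int_0^t\mathcal D\le\mathcal F(0)+C\e+\int_0^t\!\!\int\big[&-\rho\bu_*\cdot(\partial_t\bU+\bu\cdot\nabla\bU)+\mathbb D\bH\cdot\bH-\bZ\cdot\partial_t\bB\\
&+\bu\cdot\mathbb A\bH+\mu\nabla\bu:\nabla\bU+\nu\nabla\bH:\nabla\bB\big].
\end{align*}
Since $\bU$ and $\bH$ are divergence free,
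\[
\int\big[\mathbb D\bH\cdot\bH-\bZ\cdot(\bB\cdot\nabla\bU-\bU\cdot\nabla\bB)+\bU\cdot\mathbb A\bH\big]=\int\mathbb D\bZ\cdot\bZ.
\]
After inserting \eqref{inc}, we find that the left side of \eqref{mod} is at most $\mathcal F(0)+C\e+\sum_{i=1}^4\int_0^tR_i$, where
\begin{align*}
R_1&=\int\big[\mathbb D\bZ\cdot\bZ-\rho\,\mathbb D\bu_*\cdot\bu_*+\bu_*\cdot\mathbb A\bZ\big],\\
R_2&=\int(1-\rho)\bu_*\cdot(\mathbb A\bB+\mu\Delta\bU),\qquad R_3=\int\rho\bu_*\cdot\nabla p,\\
R_4&=(\mu-\mu_0)\int\rho\bu_*\cdot\Delta\bU+(\nu-\nu_0)\int\bZ\cdot\Delta\bB.
\end{align*}
We have $\sqrt\rho\bu_*=\bw+\bz+O(\e)$ in $L^2$, so
\[
R_1\le C\|(\bw,\bZ)\|^2+\mathcal O+C\e+C\int|1-\sqrt\rho||\bu_*||\bZ|.
\]
On $\{\rho\ge\frac12\}$ we have $|\rho^{-1/2}-1|\le\min\{1,2|\sqrt\rho-1|\}$. This set therefore contributes at most $C\|\bw\|\|\bZ\|+C\e(1+\|\bz\|_\infty)$ to the last integral. It contributes $O(\e)$ to $R_2$, because $|1-\rho|\le C|1-\sqrt\rho|\sqrt\rho$ there. In both terms the set $\{\rho<\frac12\}$ is covered by \eqref{vac}. Next,
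\[
R_3=\frac d{dt}\int(\rho-1)p-\int(\rho-1)(\partial_tp+\bU\cdot\nabla p),
\]
so $\int_0^tR_3=O(\e)$. Finally, $\rho\bu_*=\bw+\bz+O(\e)$ in $L^1$ and $\langle\bz,\Delta\bU\rangle=0$. Hence
\[
R_4\le C\big(\|(\bw,\bZ)\|^2+|\mu-\mu_0|^2+|\nu-\nu_0|^2+\e\big).
\]
This proves \eqref{mod}.

\medskip
\emph{Step 3: A dissipation estimate for the density.}

Fix a nondecreasing $b\in C^1$ with $b(r)=r-1$ for $|r-1|\le\frac12$ and $b'=0$ outside $[\frac14,2]$. We write $b=b(\rho)$, $\psi=b/\e$ and $E=\{|\rho-1|>\frac12\}$. Then $\|b\|_\infty+\|\psi\|\le C$, and $\psi=\varphi$ outside $E$.

The operator $G=(1-\e\Delta)^{-1}$ is convolution with an even nonnegative kernel $G(x)$ of mass one. This kernel satisfies $\|G\|^2=\sum_k(1+\e|k|^2)^{-2}\le C\e^{-3/2}$. Define
\[
\mathcal I=\frac1{\gamma\e^3}\int\rho^\gamma(1-G)b
=\frac1{2\gamma\e^3}\iint G(x-y)\big(\rho^\gamma(x)-\rho^\gamma(y)\big)\big(b(x)-b(y)\big).
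\]
Since $b'(r)\le Cr^{\gamma-1}$, the product of the two differences is at least $c(b(x)-b(y))^2$. If $x\in E$ and $|\rho(y)-1|\le\frac14$, it is also at least $c(1+\rho^\gamma(x))$. Moreover, \eqref{res} gives $G*1_{\{|\rho-1|>1/4\}}\le C\e^{1/4}\le\frac12$. Therefore
\begin{equation}\label{Ilow}
\sum_k\frac{|k|^2}{1+\e|k|^2}|\hat\psi_k|^2+\e^{-3}\int_E(1+\rho^\gamma)\le C\mathcal I.
\end{equation}

To bound $\mathcal I$ from above, let $\mathcal G=-\e\nabla G=\nabla\Delta^{-1}(1-G)$ and $\Phi=\mathcal Gb$. For $1<r<\infty$, the operators $\mathcal G:L^r\to W^{1,r}$ and $\mathcal G\dv:L^r\to L^r$ are bounded uniformly in $\e$. Thus
\[
\|\Phi\|_{H^1}\le C\e,\qquad\|\Phi\|_\infty+\|\nabla\Phi\|_{p_2}+\|\dv\Phi\|_\infty\le C.
\]
Put $g_0=1+\|\bu\|_{H^1}+\|\bH\|_{H^1}$. By \eqref{renorm},
\[
\partial_t\Phi=-\mathcal G\dv(b\bu)-\mathcal G(b_1\dv\bu),\qquad b_1=b'(\rho)\rho-b,
\]
where $|b_1|\le C$. In particular $\|\partial_t\Phi\|_{p_1}\le Cg_0$. These bounds allow us to test \eqref{c2} with $\Phi$, after a mollification in $x$. For almost all $t_1<t_2$ we obtain
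\begin{align*}
\e\int_{t_1}^{t_2}\mathcal I=\Big[\int\mm\cdot\Phi\Big]_{t_1}^{t_2}
-\int_{t_1}^{t_2}\!\!\int\big[\mm\cdot\partial_t\Phi+\Sigma(0,\sqrt\rho\bu,\bH):\nabla\Phi-\theta\dv\bu\dv\Phi\big].
\end{align*}
By \eqref{basic}, $|\int\mm\cdot\Phi|\le C\|\Phi\|+C\e\|\Phi\|_\infty\le C\e$. The viscous term is $O(\e g_0)$. In the other two terms, \eqref{holder} lets us replace $\rho$ by $1$ with an error $O(\e g_0^2)$. What remains satisfies
\begin{align*}
\Big|\int\Sigma(0,\bu,\bH):\nabla\Phi\Big|&\le C\|(\bu,\bH)\|_4^2\|\nabla\Phi\|\le C\e g_0^2,\\
\Big|\int\bu\cdot\partial_t\Phi\Big|&\le C\|\bu\|_4\|b\bu\|_{4/3}+\e|\langle\dv\bu,G(b_1\dv\bu)\rangle|\le C\e g_0^2.
\end{align*}
Hence $\int_0^T\mathcal I\le C+C\int_0^Tg_0^2$. Setting $g^2=g_0^2+\mathcal I$, we conclude from \eqref{H1} that
\begin{equation}\label{g}
\int_0^Tg^2\le C/\kappa.
\end{equation}

\medskip
\emph{Step 4: Reduction to a quadratic system.}

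For the rest of this section we assume $\delta\to0$. We have $N=\e^{-1/3}(\kappa/\theta)^{5/12}\le\e^{-1/3}$, and we define $M=\e^{-2/5}N^{3/10}$. For small $\e$, a direct computation gives
\begin{equation}\label{par}
4\le2N\le M\le\e^{-1/2},\qquad N^{-1/2}=\theta\delta,\qquad N^{5/2}M^{-2}=\e N^{7/4}M^{1/2}=\kappa\delta.
\end{equation}
It follows that
\begin{equation}\label{par2}
\e N^{5/2}\le\kappa\delta,\qquad M^{-2}\le C\kappa\delta^2,\qquad\e M^{3/2}+\zeta\le\e^{1/4}+\e/\kappa\le C\delta.
\end{equation}
We call a function $f(t)$ \emph{negligible} if $|\int_0^tf|\le C\delta$ for all $t\le T$. By \eqref{g} and \eqref{par2}, functions which are $O(\kappa\delta g^2)$ or $O(g/M)$ are negligible. We use the three-dimensional Bernstein exponents, which are also valid for $d=2$.

Define
\[
X=(a,\bn,\bh)=J_M(\varphi,\mm,\bH),\qquad\tilde X=(\psi,\bu,\bH)-X,
\]
and $\bv=P\bn$, $\bq=Q\bn$. From \eqref{basic} and $\|J_Mf\|\le CM^{3/2}\|f\|_1$ we get
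\begin{equation}\label{XW}
\|X\|\le C,\qquad\|(a,\bq)-J_M\bW\|\le C\e M^{3/2}\le C\delta.
\end{equation}
We next show that
\begin{equation}\label{X}
\|X\|_{H^1}+M\|\tilde X\|+M^2\|\tilde X\|_{H^{-1}}\le Cg.
\end{equation}
By \eqref{Ilow} and $M\le\e^{-1/2}$, these bounds hold with $X$ and $\tilde X$ replaced by $J_M(\psi,\bu,\bH)$ and $(1-J_M)(\psi,\bu,\bH)$. It remains to show that $J_M(\varphi-\psi,(\rho-1)\bu,0)$ has $H^{-1}$ norm at most $C\e g\le CM^{-2}g$. For the second component this follows from \eqref{holder}. For the first, \eqref{res} and \eqref{Ilow} give
\[
\|\varphi-\psi\|_1\le C\e^{-1}\min\{\e^2,\e^3g^2\}\le C\e^{3/2}g,
\]
and $\|J_Mf\|_{H^{-1}}\le CM^{1/2}\|f\|_1$. This proves \eqref{X}.

The stress can be written as
\begin{equation}\label{stress}
\mathbb S=\Sigma(X)+2\Sigma(X,\tilde X)+\mathbb S',\qquad\|\mathbb S'\|_1\le CM^{-2}g^2.
\end{equation}
Indeed, $\mathbb S'=\Sigma(\tilde X)+(\rho-1)\bu\otimes\bu+\frac{\gamma-1}2(\Pi^2-\psi^2)I$. The first two terms are bounded by \eqref{X} and \eqref{holder}. For the third we use \eqref{Ilow}, together with
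\begin{gather*}
|\Pi^2-\psi^2|\le C\e|\psi|^3+C\e^{-2}(1+\rho^\gamma)1_E,\\
\e\int|\psi|^3\le2\e\|\psi\|\|a\|_4^2+2\|b\|_\infty\|\psi-a\|^2\le CM^{-2}g^2.
\end{gather*}

Since $\mathbb S$ and $\Sigma(X)$ are bounded in $L^1$, \eqref{stress} implies $\|\mathbb S-\Sigma(X)\|_1\le Cg/M$. Also $\|\nabla\Sigma(X)\|_1\le Cg$. Hence $|k||\hat{\mathbb S}_k|\le Cg$ for $|k|\le M$. The same argument applies to $\bu\otimes\bH=\bn\otimes\bH+(\bu-\bn)\otimes\bH$. By \eqref{wave} and \eqref{c3}, $X$ is absolutely continuous in time, and
\begin{equation}\label{Xeq}
\begin{gathered}
\partial_tX=-\e^{-1}(\dv\bn,\nabla a,0)+F,\qquad F=F'+F'',\\
\sup_k|\hat F'_k|+\|F''\|_{H^{-1}}\le Cg,\qquad\|F\|_{H^{-1}}\le CM^{1/2}g.
\end{gathered}
\end{equation}
Here $F'$ collects the nonlinear terms and $F''$ the dissipative terms. Both have spectrum in $|k|\le M$. We write $F=(0,F_{\bn},F_{\bh})$.

The field $\xi=\nabla(-\Delta)^{-1}a$ satisfies $\|\xi\|_{H^1}\le C$ and $\e\partial_t\xi=\bq$. With $J^\perp=1-J_{N/2}$, we have
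\[
\e\frac d{dt}\langle J^\perp\xi,\bq\rangle=\|J^\perp\bq\|^2-\|J^\perp a\|^2+\e\langle J^\perp\xi,F_{\bn}\rangle.
\]
Moreover $\|J^\perp\bq\|\le2N^{-1}\|\nabla Q\bu\|+Cg/M$ by \eqref{X}. Thus
\begin{equation}\label{tail}
\int_0^T\|J^\perp(a,\bq)\|^2\le C\Big(\frac1{\theta N^2}+\frac{M^{-2}+\e M^{1/2}}\kappa\Big)\le C\delta N^{-3/2}.
\end{equation}

\medskip
\emph{Step 5: Cubic interactions.}

We expand $X$ in an orthonormal basis of eigenfunctions of the linear operator in \eqref{Xeq}, which we call modes. For each $k\ne0$ there are two \emph{acoustic} modes
\[
2^{-1/2}(1,\mathbf e,0)e^{ik\cdot x},\qquad\omega=\pm|k|,\quad\mathbf e=k/\omega.
\]
The remaining modes are \emph{slow} and have $\omega=0$. They are the constant $(1,0,0)$ and functions of the form $(0,\mathbf y,0)e^{ik\cdot x}$ with $\mathbf y\cdot k=0$, or $(0,0,\mathbf y)e^{ik\cdot x}$. The coefficient $c$ of a mode satisfies
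\[
\dot c=-i\omega c/\e+f,
\]
where $f=f'+f''$ is the corresponding coefficient of $F=F'+F''$.

A \emph{triple} consists of three modes with $k_1+k_2+k_3=0$ and $|k_j|\le M$. Its phase is $\Omega=\omega_1+\omega_2+\omega_3$. Its sizes are the dyadic integers $K\le L$ determined by
\[
K\le1+\min_j|k_j|<2K,\qquad L\le1+\max_j|k_j|<2L.
\]
For three acoustic modes, expanding $|k_1+k_2|^2=\omega_3^2$ gives
\begin{equation}\label{angle}
\omega_1\omega_2|\mathbf e_1-\mathbf e_2|^2=\Omega(\omega_1+\omega_2-\omega_3).
\end{equation}

\begin{prop}\label{cubic}
Let $\Gamma$ be a time-independent function on triples, supported where $K\le CN$. Suppose that every triple satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $|\Gamma|\le C|\Omega|$;
\item[(ii)] all three modes are acoustic, $\max_j|k_j|>N$, and $|\Gamma|\le C(K+|\Omega|)$.
\end{itemize}
Then $\sum\Gamma c_1c_2c_3$ is negligible.
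\end{prop}

\begin{proof}
We discard the triples with $\Gamma=0$, and relabel so that $k_1$ is the shortest wave vector. Then $L/2\le1+|k_j|<2L$ for $j=2,3$.

Let $\mathcal C(K,L,1)$ be the set of all triples of sizes $K,L$. For dyadic $2\le R\le K^2$, let $\mathcal C(K,L,R)$ be its subset of acoustic triples with $|\Omega|\le2K/R$. On this subset, \eqref{angle} gives $|\mathbf e_1-\mathbf e_j|\le CR^{-1/2}$ for $j=2,3$. So if $k_2$ or $k_3$ is fixed, then $k_1$ lies in a cylinder of length $CK$ and radius $CKR^{-1/2}$. Since $KR^{-1/2}\ge1$, this leaves at most $CK^3/R$ triples. In the same way, fixing $k_1$ leaves at most $CL^3/R$ triples. Both counts also hold for $R=1$.

The Cauchy--Schwarz inequality now gives the following bounds for sums over $\mathcal C(K,L,R)$, where $x,y,z$ are nonnegative sequences indexed by modes:
\begin{gather}
\sum x_1y_2z_3\le CK^{3/2}R^{-1/2}\|x\|_{\ell^2}\|y\|_{\ell^2}\|z\|_{\ell^2},\label{tri}\\
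\sum(x_1y_2+x_1y_3+x_2y_3)\le CK^{3/2}L^{3/2}R^{-1}\|x\|_{\ell^2}\|y\|_{\ell^2}.\label{bi}
\end{gather}

Consider first the triples of type (ii) with $|\Omega|<1/K$. They lie in $\mathcal C(K,L,K^2)$ and satisfy $|\Gamma|\le CK$ and $|k_2|,|k_3|>N/2$. By \eqref{tri}, their total contribution is at most
\[
C\sum_{K\le CN}K^{3/2}\|X\|\,\|J^\perp(a,\bq)\|^2\le CN^{3/2}\|J^\perp(a,\bq)\|^2.
\]
This is negligible by \eqref{tail}.

Every other triple can be assigned to a set $\mathcal C(K,L,R)$ in such a way that $|\Gamma/\Omega|\le CR$. We take $R=1$ if (i) holds or $|\Omega|\ge K$. Otherwise we choose $R$ with $K/R\le|\Omega|<2K/R$. For these triples we use the identity
\[
c_1c_2c_3=\frac{i\e}\Omega\Big[\frac d{dt}(c_1c_2c_3)-f_1c_2c_3-c_1f_2c_3-c_1c_2f_3\Big].
\]
Let $\alpha_L$ and $\beta_L$ be the $\ell^2$ norms of $c$ and $f''$ on the shell $L/2\le1+|k|<2L$. By \eqref{XW}, \eqref{X} and \eqref{Xeq},
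\[
\sum_L\alpha_L^2\le C,\qquad\sum_L\big(L^2\alpha_L^2+L^{-2}\beta_L^2\big)\le Cg^2.
\]
After integration in time, the boundary terms are bounded, using \eqref{tri}, by
\[
C\e\sum_{K,L,R}R^{1/2}K^{3/2}\alpha_L^2\le C\e N^{5/2}.
\]
By \eqref{tri} and $\beta_K\le CLg$, the terms containing $f''$ are bounded by
\[
C\e\sum_{K,L,R}R^{1/2}K^{3/2}\big(\alpha_L\beta_L+Lg\alpha_L^2\big)\le C\e N^{5/2}g^2.
\]
By \eqref{bi} and $|f'|\le Cg$, the terms containing $f'$ are bounded by
\[
C\e g\sum_{K,L,R}K^{3/2}L^{3/2}\alpha_L\le C\e N^{3/2}M^{1/2}(\log N)\,g^2.
\]
In view of \eqref{par} and \eqref{par2}, the boundary terms are $O(\delta)$ and the other terms are $O(\kappa\delta g^2)$.
\end{proof}

\emph{Step 6: The balance of acoustic energy.}

Let $\chi(r)=\min\{1,(2-r)_+\}$, and let $S$ be the Fourier multiplier with symbol $\chi(|k|/N)$. By \eqref{wave},
\begin{equation}\label{flux}
\frac12\frac d{dt}\langle S(a,\bq),(a,\bq)\rangle=\int\nabla S\bq:\mathbb S-\theta\langle\nabla S\bq,\nabla Q\bu\rangle.
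\end{equation}
Since $0\le S\le1$ and $\|\bq-Q\bu\|_{H^{-1}}\le CM^{-2}g$, we have
\[
\langle\nabla S\bq,\nabla Q\bu\rangle\le\|\nabla Q\bu\|^2+CN^2M^{-2}g^2.
\]
Multiplication by $\nabla S\bq$ is bounded on $H^1$, with norm at most $C(\|\nabla S\bq\|_\infty+\|\nabla^2S\bq\|_3)\le CN^{5/2}$. Hence \eqref{X} and \eqref{stress} give
\[
\Big|\int\nabla S\bq:(\mathbb S-\Sigma(X))\Big|\le CN^{5/2}M^{-2}g^2=C\kappa\delta g^2.
\]

We claim that $\int\nabla S\bq:\Sigma(X)$ is negligible. Split $X$ into its slow part $(\bar a,\bv,\bh)$ and its acoustic part $(a-\bar a,\bq,0)$, where $\bar a=\int a$ is constant in time. Write $\chi_j=\chi(|k_j|/N)$. Every triple which occurs has $K\le CN$, because of the factor $S$. There are three cases.

If both arguments of $\Sigma$ are slow, the symbol is $O(|k_1|)$, where $k_1$ is the wave vector of $S\bq$. Since $|\Omega|=|k_1|$, condition (i) of Proposition \ref{cubic} holds.

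If exactly one argument is slow, the contribution is
\[
2\int(\bv\cdot\nabla S\bq)\cdot\bq+(\gamma-1)\bar a\int a\dv S\bq.
\]
The second term equals $-\frac\e2(\gamma-1)\bar a\frac d{dt}\langle Sa,a\rangle$ and is negligible. Since $\hat\bv_{k_3}\cdot k_1=-\hat\bv_{k_3}\cdot k_2$, the first term equals
\[
i\sum_{k_1+k_2+k_3=0}(\chi_1-\chi_2)(\hat\bv_{k_3}\cdot k_1)(\hat\bq_{k_1}\cdot\hat\bq_{k_2}).
\]
In a nonzero term $\min\{|k_1|,|k_2|\}\le2N$, so $|\hat\bv_{k_3}\cdot k_1|\le2N|\hat\bv_{k_3}|$. Also $N|\chi_1-\chi_2|\le\big||k_1|-|k_2|\big|\le|\Omega|$. Thus (i) holds again.

If both arguments are acoustic, the symmetrized symbol is a constant multiple of
\[
\Gamma=\sum_{\rm cyc}\chi_1\omega_1\Big[(\mathbf e_1\cdot\mathbf e_2)(\mathbf e_1\cdot\mathbf e_3)+\frac{\gamma-1}2\Big].
\]
Let $k_1$ be the shortest wave vector. The first summand is $O(K)$, and the other two add up to
\begin{equation}\label{pair}
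(\mathbf e_2\cdot\mathbf e_3)\,\mathbf e_1\cdot(\chi_2k_2+\chi_3k_3)+\frac{\gamma-1}2(\chi_2\omega_2+\chi_3\omega_3).
\end{equation}
The maps $k\mapsto\chi(|k|/N)k$ and $\omega\mapsto\chi(|\omega|/N)\omega$ are odd and uniformly Lipschitz. Hence $|\Gamma|\le C(K+|\Omega|)$, which gives (ii) when $\max_j|k_j|>N$.

When $\max_j|k_j|\le N$, all $\chi_j$ equal $1$, and the first term of \eqref{pair} is $-\omega_1\mathbf e_2\cdot\mathbf e_3$. Summing over the three pairs gives
\[
2\Gamma=(\gamma-1)\Omega-\sum_{\rm cyc}\omega_1\mathbf e_2\cdot\mathbf e_3.
\]
On the other hand,
\[
0=(k_1+k_2+k_3)\cdot(\mathbf e_1+\mathbf e_2+\mathbf e_3)=\Omega+\sum_{\rm cyc}(\Omega-\omega_1)\mathbf e_2\cdot\mathbf e_3.
\]
Therefore $|\Gamma|\le C|\Omega|$, and (i) holds. The claim follows from Proposition \ref{cubic}.

We now integrate \eqref{flux}, and use \eqref{XW} and $J_N\le S\le1$. The result is
\begin{equation}\label{key}
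\frac12\|J_M\bW(t)\|^2+\theta\int_0^t\|\nabla Q\bu\|^2\ge\frac12\|J_N\bW(0)\|^2-C\delta.
\end{equation}
Subtracting \eqref{key} from \eqref{energy} proves Theorem \ref{MB}.

\medskip
\emph{Step 7: End of the proof of Theorem \ref{MA}.}

We take $\bz=\bq$ in \eqref{mod}. Then $\e\|\bz\|_\infty\le C\e M^{3/2}\le C\delta$. Let us show that $\mathcal O$ is negligible.

By \eqref{holder}, $\|(\sqrt\rho-1)\bu\|^2\le\int|\rho-1||\bu|^2\le C\e g^2$. So, by \eqref{X}, $(\bw,\bZ)$ differs from $(\bv-\bU,\bh-\bB)$ by $O(g/M)$ in $L^2$. Up to a negligible term, $\mathcal O$ is therefore equal to
\[
\langle\bq,\mathbf y\rangle-\int\mathbb D\bq\cdot\bq,\qquad\mathbf y=\mathbb A(\bh-\bB)-2\mathbb D(\bv-\bU).
\]
The matrices $\mathbb A,\mathbb D$ are bounded in $W^{1,\infty}$, and their time derivatives are bounded in $L^2$. Since $\partial_t\bv=PF_{\bn}$ and $\partial_t\bh=F_{\bh}$, we get $\|\partial_t\mathbf y\|_{H^{-1}}\le CM^{1/2}g$. Thus
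\[
\langle\bq,\mathbf y\rangle=\e\frac d{dt}\langle\xi,\mathbf y\rangle+O(\e M^{1/2}g)
\]
is negligible. For the other term we use the cancellation of \cite{LM}. Both $\bq\cdot\nabla\bq$ and $a\nabla a$ are gradients, so
\begin{equation}\label{qq}
\begin{split}
\int\mathbb D\bq\cdot\bq&=-\int(\bU\cdot\bq)\dv\bq\\
&=\e\frac d{dt}\int a\,\bU\cdot\bq-\e\int a\,(\partial_t\bU\cdot\bq+\bU\cdot QF_{\bn}).
\end{split}
\end{equation}
The last term is $O(\e M^{1/2}g^2)$. Hence $\mathcal O$ is negligible.

By \eqref{XW},
\begin{align*}
2\mathcal F-\|J_M\bW\|^2&=\|P(\sqrt\rho\bu)-\bU\|^2+\|\bZ\|^2+\|(1-J_M)\bW\|^2\\
&\ge\|(\bw,\bZ)\|^2-C\delta.
\end{align*}
Subtracting \eqref{key} from \eqref{mod}, we obtain
\begin{align*}
\frac12\|(\bw,\bZ)\|^2(t)+\int_0^t\mathcal D_*
&\le\mathcal F(0)-\frac12\|J_N\bW(0)\|^2+C\int_0^t\|(\bw,\bZ)\|^2\\
&\quad+C\big(\delta+|\mu-\mu_0|^2+|\nu-\nu_0|^2\big).
\end{align*}
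Since $P\bw=P(\sqrt\rho\bu)-\bU$, Gronwall's inequality gives \eqref{rate}.

Under \eqref{general}, the right side of \eqref{rate} tends to zero because $N\to\infty$. This proves (2) and (4). Assertion (1) follows from \eqref{res} and \eqref{basic}. Finally, $\dv\mm=-\partial_t(\rho-1)\to0$ in distributions. By \eqref{basic}, the bounded family $Q(\sqrt\rho\bu)$ then tends to zero weakly-$*$, which gives (3). \qed

\section{Proof of Theorem \ref{MC}}

Condition \eqref{range} implies $\zeta\to0$ in \eqref{vac}. We shall apply \eqref{mod} with a field $\bz$ built from the averaged system.

\medskip
\emph{Step 1: An averaged estimate for acoustic waves.}

Let $\mathcal H$ be the space of pairs $(\phi,\bz)\in L^2$ with $\bz=Q\bz$. For an almost periodic function $f$ of $\tau$, let $\mathcal Mf=\lim_{R\to\infty}R^{-1}\int_0^Rf\,d\tau$.

We use the case $n=p=4$ of \cite[Theorem 1.2]{BD}. Suppose that $\hat f$ is supported in the $\eta$-neighborhood of the cone $\{(\xi,|\xi|):1\le|\xi|\le2\}\subset\mathbb R^4$. Let $f_\vartheta$ be the Fourier restrictions of $f$ to the sectors defined by a partition of the sphere into caps of size $\eta^{1/2}$. Then, for every $\sigma>0$,
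\begin{equation}\label{dec}
\|f\|_{L^4(\mathbb R^4)}\le C_\sigma\eta^{-\sigma}\Big(\sum_\vartheta\|f_\vartheta\|_{L^4(\mathbb R^4)}^2\Big)^{1/2}.
\end{equation}

\begin{prop}\label{strich}
For $r>9/10$ and every trigonometric polynomial $\bV\in\mathcal H$, we have $\mathcal M\|\mathcal L(\tau)\bV\|_\infty\le C_r\|\bV\|_{H^r}$.
\end{prop}

\begin{proof}
By adding a variable we may assume $d=3$. After a dyadic decomposition, it suffices to prove that $\mathcal M\|F\|_\infty\le C_\sigma K^{9/10+\sigma}$ for $K\ge1$, $\sigma>0$ and
\[
F(x,\tau)=\sum_{K\le|k|<2K}c_ke^{i(k\cdot x+|k|\tau)},\qquad\|c\|_{\ell^2}\le1.
\]
Write $k=jk_0$, where $k_0$ is a primitive lattice vector and $j\ge1$. Let $\ell=K^{3/5}$, and split $F=F_1+F_2$ according to whether $j>\ell$ or $j\le\ell$. The sum $F_1$ has at most $C\sum_{j>\ell}(K/j)^3\le CK^3\ell^{-2}$ terms. Hence $\|F_1\|_\infty\le CK^{9/10}$.

Each ray from the origin carries at most $\ell$ terms of $F_2$. By interpolation between $L^2$ and $L^\infty$, the sum over one ray has $L^4(\T^3)$ norm at most $\ell^{1/4}$ times the $\ell^2$ norm of its coefficients. Distinct rays make angles of at least $cK^{-2}$. So, for $\eta=cK^{-4}$ with $c$ small, we can choose the caps so that each meets at most one ray, and no ray meets the boundary of a cap.

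Fix a nonzero Schwartz function $w$ on $\mathbb R^4$ with compactly supported Fourier transform. Apply \eqref{dec} to $f(y)=F_2(y/K)w(y/R)$, divide by $R$, and let $R\to\infty$. We obtain
\[
\big(\mathcal M\|F_2\|_4^4\big)^{1/4}\le C_\sigma K^\sigma\ell^{1/4}.
\]
Bernstein's inequality now gives $\mathcal M\|F_2\|_\infty\le C_\sigma K^{3/4+\sigma}\ell^{1/4}=C_\sigma K^{9/10+\sigma}$.
\end{proof}

\emph{Step 2: The averaged system.}

For $\bV,\bV',\bV''\in\mathcal H$ write $(\phi,\bz)=\mathcal L(\tau)\bV$, and similarly with primes. As in \cite{M}, define
\begin{align*}
\langle\mathcal Q_1\bV,\bV'\rangle&=-2\mathcal M\int(\bU\cdot\nabla\bz')\cdot\bz,\\
\langle\mathcal Q_2(\bV,\bV'),\bV''\rangle&=-\mathcal M\int\Big(\bz\otimes\bz'+\frac{\gamma-1}2\phi\phi'I\Big):\nabla\bz''.
\end{align*}
The averaged system is
\begin{equation}\label{avg}
\partial_t\bV+\mathcal Q_1\bV+\mathcal Q_2(\bV,\bV)=\frac{\theta_0}2\Delta\bV,\qquad\bV(0)=\bW_0.
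\end{equation}

The operator $\mathcal Q_1$ is skew-symmetric, and $\|\mathcal Q_1\bV\|\le C\|\bV\|_{H^1}$. It couples only modes with the same $|k|$, so it commutes with $\Delta$.

The form $\mathcal Q_2$ is symmetric. Apart from terms containing the spatial mean of $\phi$ or $\phi'$, it is a sum over acoustic triples with $\Omega=0$. For these, \eqref{angle} gives $\mathbf e_1=\mathbf e_2=\mathbf e_3$. Thus the three wave vectors lie on one line, and the symbol is a constant multiple of $\omega_3$. On any line through the origin, $\sum_{k\ne0}|k|^{-2}\le C$. Young's inequality on each line therefore gives
\begin{equation}\label{Q2}
\|\mathcal Q_2(\bV,\bV')\|\le C\|\bV\|_{H^1}\|\bV'\|_{H^1};
\end{equation}
the terms containing a spatial mean clearly obey the same bound. Symmetrizing the symbol, and noting that $\int\phi\dv\bz=-\frac12\partial_\tau\|\phi\|^2$, we get the first of the identities
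\begin{equation}\label{cancel}
\langle\mathcal Q_2(\bV,\bV),\bV\rangle=0,\qquad
2\langle\mathcal Q_2(\bV,\bV'),\bV\rangle=-\langle\mathcal Q_2(\bV,\bV),\bV'\rangle.
\end{equation}
The second follows by polarization.

In case (a), the Galerkin approximations of \eqref{avg} are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and their time derivatives are bounded in $L^2(0,T;H^{-3})$. The Aubin--Lions lemma gives a solution $\bV$ in the same class. By \eqref{Q2}, we have $\mathcal Q_1\bV+\mathcal Q_2(\bV,\bV)\in L^1(0,T;L^2)$. Duhamel's formula for the heat equation then shows that
\begin{equation}\label{Vreg}
\bV\in C([0,T];L^2)\cap L^2(0,T;H^1)\cap L^1(0,T;H^r)\quad\text{for all }r<2.
\end{equation}
In case (b), \eqref{Vreg} follows from the hypothesis and \eqref{Q2}.

To prove the last assertion of the theorem, observe that $\Omega=0$ implies
\[
\omega_1^5+\omega_2^5+\omega_3^5=\tfrac52\omega_1\omega_2\omega_3(\omega_1^2+\omega_2^2+\omega_3^2)=O(|k_1||k_2|^2|k_3|^2),
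\]
where $k_1$ is the shortest wave vector. The terms containing the spatial mean again average to zero. Arguing on each line as before, we get $|\langle\mathcal Q_2(\bV,\bV),\Delta^2\bV\rangle|\le C\|\Delta\bV\|^3$. Also $\langle\mathcal Q_1\bV,\Delta^2\bV\rangle=0$. So the Galerkin approximations satisfy $\frac d{dt}\|\Delta\bV\|\le C\|\Delta\bV\|^2$, with $C$ depending only on $\gamma$ and the torus. They stay bounded in $H^2$ on $[0,T]$ if $T\|\Delta\bW_0\|\le c_0$, which gives the required solution.

\medskip
\emph{Step 3: The modulated energy functional.}

Let $\bV_n=J_n\bV$. By \eqref{Q2} and \eqref{Vreg},
\begin{equation}\label{rn}
\mathbf r_n:=\partial_t\bV_n+\mathcal Q_1\bV_n+\mathcal Q_2(\bV_n,\bV_n)-\frac{\theta_0}2\Delta\bV_n\to0\quad\text{in }L^1(0,T;L^2).
\end{equation}
We fix $n$. Below, $C$ does not depend on $n$, and $o(1)$ denotes a quantity which tends to zero with $\e$, uniformly in $t$. Set
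\[
(\phi,\bz)=\mathcal L(t/\e)\bV_n(t),\qquad Y_0=(\phi,\bU+\bz,\bB),\qquad Y=(\Pi-\phi,\bw,\bZ),
\]
and $\bV^\e=\mathcal L(-t/\e)(\varphi,Q\mm)$. Then $\mathbb S=\Sigma(Y_0+Y)$. By \eqref{basic},
\[
\tfrac12\|Y\|^2=\mathcal F-A+o(1),\qquad A=\langle\bV^\e,\bV_n\rangle-\tfrac12\|\bV_n\|^2.
\]
From \eqref{wave} we compute
\[
A'=\langle\bV^\e-\bV_n,\partial_t\bV_n\rangle+\int\mathbb S:\nabla\bz+\theta\langle\bu,\Delta\bz\rangle.
\]
The viscous terms combine as
\[
-\|\nabla Q\bu\|^2-\langle\bu,\Delta\bz\rangle=-\|\nabla(Q\bu-\bz)\|^2+\langle\bu-\bz,\Delta\bz\rangle.
\]
By \eqref{basic} and \eqref{vac}, $(1-\sqrt\rho)\bu\to0$ in $L^1((0,T)\times\T^d)$. Since $\langle\bU,\Delta\bz\rangle=0$, we may replace $\bu-\bz$ by $\bw$ in the last term after integration in time. Thus \eqref{mod} yields
\begin{equation}\label{gron}
\frac12\|Y(t)\|^2+\int_0^t\mathcal D_*\le\frac12\|Y(0)\|^2+C\int_0^t(1+\|\nabla\bz\|_\infty)\|Y\|^2+\int_0^t\mathcal R+o(1),
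\end{equation}
where
\[
\mathcal R=\mathcal O-\int\big(\Sigma(Y_0)+2\Sigma(Y_0,Y)\big):\nabla\bz+\theta_0\langle\bw,\Delta\bz\rangle-\langle\bV^\e-\bV_n,\partial_t\bV_n\rangle.
\]

\medskip
\emph{Step 4: Cancellation of the oscillations.}

Consider a fixed Fourier coefficient of $\bV^\e$, $P\mm$ or $\bH$. By \eqref{wave} and \eqref{c3}, its time derivative is at most $C_k(1+\int|\bu|(1+|\bH|))$. By \eqref{vac}, this is bounded by a constant plus a function which tends to zero in $L^1(0,T)$. Along a subsequence, each coefficient therefore converges uniformly in time. By \eqref{energy} and \eqref{basic}, the limits are the coefficients of fields $\bar\bV,\bar\bv,\bar\bH$ whose $L^\infty(0,T;L^2)$ norms are at most $C$. Put
\[
\bV'=\bar\bV-\bV_n,\quad\bv'=\bar\bv-\bU,\quad\bZ'=\bar\bH-\bB,\quad(\phi',\bz')=\mathcal L(\tau)\bV'.
\]

The expression $\mathcal R$ is affine in $Y$ and $\bV^\e$. In it, $Y$ is bounded in $L^2$ and is tested against functions which are bounded in $H^1$ for fixed $n$. The function $\partial_t\bV_n$ is integrable in time and has finite spectrum. So, with an error $o(1)$ in $\int_0^t\mathcal R$, we may replace $\bV^\e-\bV_n$ by $\bV'$, and $Y$ by $(\phi',\bv'+\bz',\bZ')$ at $\tau=t/\e$.

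For the same reason we may truncate the Fourier series of $\bV'$, with an arbitrarily small error. The integrand is then a trigonometric polynomial in $\tau$ with coefficients in $L^1(0,T)$. The Riemann--Lebesgue lemma shows that $\int_0^t\mathcal R$ converges, uniformly in $t$, to the time integral of the mean in $\tau$. We compute this mean.

Every term with exactly one acoustic factor has mean zero. This includes all terms containing the magnetic field, whatever their size. For free waves, \eqref{qq} becomes $\int\mathbb D\bz\cdot\bz=\partial_\tau\int\phi\,\bU\cdot\bz$. Together with its polarization, this gives $\mathcal M\mathcal O=0$. Next, $\int((\bU+\bv')\cdot\nabla\bz)\cdot\bz=0$, and $\mathcal M\langle\bz',\Delta\bz\rangle=\frac12\langle\bV',\Delta\bV_n\rangle$. The mean of $\mathcal R$ is therefore
\[
\big\langle\mathcal Q_2(\bV_n,\bV_n)+2\mathcal Q_2(\bV_n,\bV')+\mathcal Q_1\bV',\bV_n\big\rangle
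+\Big\langle\bV',\frac{\theta_0}2\Delta\bV_n-\partial_t\bV_n\Big\rangle.
\]
By \eqref{cancel} and the skew-symmetry of $\mathcal Q_1$, this equals $-\langle\bV',\mathbf r_n\rangle$. Hence
\begin{equation}\label{R}
\Big|\int_0^t\mathcal R\Big|\le C\|\mathbf r_n\|_{L^1(0,T;L^2)}+o(1).
\end{equation}

\medskip
\emph{Step 5: End of the proof of Theorem \ref{MC}.}

Fix $r\in(19/10,2)$. The function $\bV_n$ is continuous with values in a finite-dimensional space, so it is a uniform limit of step functions. Hence Proposition \ref{strich} gives
\[
\limsup_{\e\to0}\int_0^T\|\nabla\bz\|_\infty\le\int_0^T\mathcal M\|\nabla\mathcal L(\tau)\bV_n(t)\|_\infty\,dt\le C\|\bV\|_{L^1(0,T;H^r)}.
\]
This bound is finite by \eqref{Vreg} and does not depend on $n$. From \eqref{gron}, \eqref{R}, \eqref{general} and Gronwall's inequality we deduce
\[
\limsup_{\e\to0}\Big(\|Y\|_{L^\infty(0,T;L^2)}^2+\int_0^T\mathcal D_*\Big)\le C\big(\|(1-J_n)\bW_0\|^2+\|\mathbf r_n\|_{L^1(0,T;L^2)}\big).
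\]
Here
\[
\|Y\|^2=\|P(\sqrt\rho\bu)-\bU\|^2+\|\bH-\bB\|^2+\|\bW-\mathcal L(t/\e)\bV_n\|^2.
\]
We let $n\to\infty$, using \eqref{rn} and the convergence $\bV_n\to\bV$ in $C([0,T];L^2)$. This gives (2), (4) and the convergence of $\bW^\e-\mathcal L(t/\e)\bV$ along the subsequence. Every sequence $\e\to0$ has such a subsequence, so the whole family converges. Assertions (1) and (3) follow as at the end of Section 3. \qed

\end{document}
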